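\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}

\title{A short proof of the Szemer\'edi--Trotter bound for tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the incidence theorem of Demeter and Wang for planar
tubes. The only result quoted is a special case of the Furstenberg set estimate
on which their proof also rests. The rest is an elementary induction.
\end{abstract}

\maketitle

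\section{Introduction}

Let $\cT$ be a family of $\delta\times1$ tubes in $[0,1]^2$. We write
$\cP_{\ge r}(\cT)$ for the set of squares of the $\delta$-grid in $[0,1]^2$
that meet at least $r$ members of $\cT$. Our purpose is to give a simple proof
of the following theorem. The terminology is explained in
Section~\ref{sec:prelim}.

\begin{theorem}[Demeter--Wang \cite{DW}]\label{thm:main}
Fix $0<s\le\frac12$. Let $\Lambda\subset\mathbb S^1$ be a $(\delta,s)$-set of
$\sim\delta^{-s}$ arcs of length $\delta$. Let
$\cT=\bigcup_{\theta\in\Lambda}\cT_\theta$, where $\cT_\theta$ is a
$(\delta,1-s)$-set of $\sim\delta^{s-1}$ many $\delta$-tubes with direction
$\theta$. Then, for all $\upsilon>0$ and $r\ge1$,
\[
|\cP_{\ge r}(\cT)|\lesssim_\upsilon\delta^{-\upsilon}\frac{|\cT|^2}{r^3}.
\]
\end{theorem}

Up to the factor $\delta^{-\upsilon}$, this is the main term in the bound of
Szemer\'edi and Trotter \cite{SzTr} for points and lines. Examples in \cite{DW}
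show that the estimate fails for $s>\frac12$, and also when the directions are
allowed to cluster. We prove directly the more general form
\cite[Theorem 1.2]{DW}.

\begin{theorem}\label{thm:KT}
Fix $0<s\le\frac12$. Let $\Lambda\subset\mathbb S^1$ be a
$(\delta,s,K_1)$-Katz--Tao set of $\delta$-arcs. Let
$\cT=\bigcup_{\theta\in\Lambda}\cT_\theta$, where $\cT_\theta$ is a
$(\delta,1-s,K_2)$-Katz--Tao set of $\delta$-tubes with direction $\theta$.
Then, for all $\upsilon>0$ and $r>0$,
\[
|\cP_{\ge r}(\cT)|\lesssim_\upsilon
\delta^{-1-\upsilon}(K_1K_2)^2\frac{|\cT|}{r^3}.
\]
\end{theorem}

Theorem~\ref{thm:main} is the case $K_1,K_2\sim1$ and $|\cT|\sim\delta^{-1}$.

\smallskip

We first describe the existing proofs. The one in \cite{DW} combines the
Furstenberg set estimate of Ren and Wang \cite{RW} with uniformization, a
multi-scale decomposition of branching functions, a two-ends reduction and the
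high-low method of \cite{GSW}. Demeter and O'Regan \cite{DO} later derived the
theorem, by another induction on scales, from the two-ends Furstenberg
inequality of Wang and Wu \cite{WW1,WW2}. The proof of that inequality was in
turn much simplified by O'Regan, Wu and Yi \cite{OWY}. Their argument still
uses uniformization and the multi-scale decomposition, and it selects an
intermediate scale with the help of a further incidence estimate from
\cite{OS}. The combination of \cite{OWY} and \cite{DO} is the simplest earlier
route to Theorem~\ref{thm:main} that we know of. These later papers also treat
more general families, which we do not consider.

The proof below needs no uniform sets, branching functions, two-ends condition
or high-low argument. Its only external input is the following special case of
the estimate that is quoted without proof in \cite{DW}.

\begin{theorem}[{Ren--Wang \cite[Theorem 4.1]{RW}, with $t=1$}]\label{thm:RW}
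For $0<\beta\le1$ and $\epsilon>0$ there are $\eta,\delta_0>0$ with the
following property. Let $\delta<\delta_0$, and let $\cP$ be a
$(\delta,1,\delta^{-\eta})$-set of dyadic $\delta$-squares in $[0,1)^2$. For
each $q\in\cP$, let $\cT(q)$ be a $(\delta,\beta,\delta^{-\eta})$-set of
$\sim M$ dyadic $\delta$-tubes that meet $q$. Then
\[
\Big|\bigcup_{q\in\cP}\cT(q)\Big|\gtrsim_{\beta,\epsilon}
\delta^{-\frac{1+\beta}2+\epsilon}M.
\]
\end{theorem}

We use it only with $M=\delta^{-\beta}$, and with absolute constants in place
of $\delta^{-\eta}$.

\medskip
\noindent\textbf{Strategy:}
The difficulty in applying Theorem~\ref{thm:RW} is that the rich squares along
a tube need not have a well-defined dimension. We therefore cut each tube into
segments such that a segment of length $\rho=D\delta$ contains about $D^\beta$
rich squares, in a $\beta$-dimensional pattern. Call a $w\times\rho$ rectangle,
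$\delta\le w\le\rho$, heavy if at least $\kappa w/\delta$ segments run along
it.

The segments that lie in no heavy rectangle form, by definition, a
one-dimensional family with constant $\kappa$. Theorem~\ref{thm:RW} bounds
their typical multiplicity by about $\kappa D^{(1-\beta)/2}$. They are thus
negligible if $\kappa$ is slightly smaller than $rD^{-(1-\beta)/2}$. After an
affine rescaling, the heavy rectangles become $\kappa$-rich $\rho$-squares, and
these are counted by induction. Replacing $r^{-2}$ with $\kappa^{-2}$ costs a
factor $D^{1-\beta}$. This is repaid by the density $D^{\beta-1}$ of the rich
squares in a segment.

Several of these ideas have been used before. Both of our rescalings, and the
use of random motions to enlarge a Katz--Tao set, appear in \cite{DW}. Choosing
$\rho$ from the pattern of squares along a tube, and applying the induction
hypothesis to the rescaled $\delta\times\rho$ segments, is part of the argument
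of Wang and Wu \cite{WW2}; see also \cite{OWY,CSWZ}. Condition \eqref{eq:adm}
below is a weighted variant of the rectangular Katz--Tao condition of
\cite{DO}, where a bound of the same strength as Theorem~\ref{thm:weighted} is
deduced from the two-ends inequality.

The simplification comes from two changes. First, the induction hypothesis is
applied to rectangles of \emph{every} width $w$. This supplies exactly the
non-concentration that Theorem~\ref{thm:RW} requires, so no further cases
arise. Second, we induct on the exponent $\beta$ instead of the scale. The
number of steps is then bounded, so $\rho$ need not be much larger than
$\delta$, and a greedy choice of segments suffices.

Section~\ref{sec:prelim} contains the greedy lemma. Sections~\ref{sec:prob}
and~\ref{sec:furst} put Theorem~\ref{thm:RW} in a weighted form. The induction
is carried out in Section~\ref{sec:proof}.

\medskip
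\noindent\textbf{Notation:}
We write $X\lesssim Y$ or $X=O(Y)$ if $X\le CY$, where $C$ depends only on the
parameters shown as subscripts and on the constants implicit in the hypotheses.
We write $X\sim Y$ if $X\lesssim Y\lesssim X$. The symbol $|\cdot|$ denotes the
cardinality of a finite set or the length of an interval. The scales
$\delta,\rho,\sigma$ belong to $\{1,\frac12,\frac14,\dots\}$, and dyadic cubes
are half-open. Finally,
\[
G_\delta=\delta\Z\cap[0,1),\qquad
\lfloor y\rfloor_\delta=\delta\lfloor y/\delta\rfloor .
\]

\section{Preliminaries}\label{sec:prelim}

We identify the line $\ell(x)=ax+b$ with the point $(a,b)$, and we denote its
slope by $a_\ell$. This gives a metric on lines; for steep lines the two
coordinate axes are interchanged first. A $\delta$-tube is the
$O(\delta)$-neighborhood of a unit segment, and distances between tubes are
measured by their core lines. The \emph{dyadic $\delta$-tube} associated with a
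dyadic $\delta$-square $Q\subset[-1,1)\times\R$ is the union of the lines
$(a,b)\in Q$. Families of dyadic tubes are identified with the corresponding
families of squares.

Consider a nonempty family $\mathcal A$ of essentially distinct $\delta$-arcs,
$\delta$-squares or $\delta$-tubes. It is a \emph{$(\delta,s,C)$-set} if each
ball of radius $t\in[\delta,1]$ meets at most $Ct^s|\mathcal A|$ of its
members. We omit $C$ when $C\sim1$. It is a \emph{$(\delta,s,K)$-Katz--Tao set}
if each such ball meets at most $K(t/\delta)^s$ members. It will be convenient
to have a dyadic version of the second notion, with a fixed constant.

\begin{defn}
A finite set $S\subset[0,1)^d$ is $(\delta,\beta)$-sparse if
$|S\cap B|\le2(\sigma/\delta)^\beta$ for every dyadic cube $B$ of side
$\sigma\in[\delta,1]$.
\end{defn}

Subsets of sparse sets are sparse, and every subset of $G_\delta$ is
$(\delta,1)$-sparse. The next lemma is a form of the standard discrete Frostman
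lemma; compare \cite{FO}.

\begin{lemma}\label{lem:greedy}
Let $S\subset[0,1)^d$ be finite and let $\beta>0$. There are a
$(\delta,\beta)$-sparse set $S'\subset S$ and a cover $\cB$ of $S$ by pairwise
disjoint dyadic cubes $B$, with sides $\sigma_B\in[\delta,1]$, such that each
$B\in\cB$ satisfies
\begin{equation}\label{eq:full}
|S'\cap B|\ge(\sigma_B/\delta)^\beta.
\end{equation}
\end{lemma}

\begin{proof}
Let $S'$ be a maximal $(\delta,\beta)$-sparse subset of $S$. Call a dyadic cube
with side in $[\delta,1]$ full if it satisfies \eqref{eq:full}. Each point of
$S'$ lies in a full cube of side $\delta$. If $z\in S\setminus S'$, then by
maximality some cube $B\ni z$ has
$|S'\cap B|>2(\sigma_B/\delta)^\beta-1\ge(\sigma_B/\delta)^\beta$. So the full
cubes cover $S$, and we let $\cB$ consist of the maximal ones.
\end{proof}

We will work with weighted lines, since they are easier to rescale than tubes.

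\begin{defn}
A $\delta$-configuration $(\cL,\mu,Y)$ consists of a finite set $\cL$ of lines
with slopes in $[0,1)$ and, for each $\ell\in\cL$, a weight $\mu(\ell)>0$ and a
possibly empty set $Y(\ell)\subset G_\delta$, called its shading.

An incidence is a pair $(\ell,x)$ with $\ell\in\cL$ and $x\in Y(\ell)$. Its
mass is $\delta\mu(\ell)$, and its location is the point
$(x,\lfloor\ell(x)\rfloor_\delta)$. A point is $r$-rich if the incidences
located there have total mass at least $r\delta^2$. We write $\cI_r$ for the
total mass of the incidences located at $r$-rich points.
\end{defn}

We regard $\mu$ as a measure on $\cL$. If all weights equal $\delta$, then a
point is $r$-rich when at least $r$ incidences are located there. In general,
\begin{equation}\label{eq:cheb}
r\delta^2\,|\{r\text{-rich points}\}|\le\cI_r.
\end{equation}

\section{A probabilistic argument}\label{sec:prob}

Theorem~\ref{thm:RW} requires a one-dimensional set of full size. We build one
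from translates of a given sparse set, in the spirit of \cite[Section 3]{DW}.
If the translates are chosen one at a time, a first moment computation is
enough.

\begin{lemma}\label{lem:fill}
Let $S\subset[0,1)^2$ be nonempty and $(\delta,1)$-sparse. There is a set
$S^*\subset[0,1)^2$ such that
\begin{itemize}
\item[(a)] $|S^*|\ge\frac12\delta^{-1}$;
\item[(b)] $|S^*\cap B|\le9\sigma/\delta$ for each dyadic square $B$ of side
$\sigma\in[\delta,1]$;
\item[(c)] $S^*\subset S+H$ for some $H\subset\R^2$ with
$|H|\le12(\delta|S|)^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $S^*=\emptyset$, and repeat the following step as long as (a) fails.
Call a dyadic square $B$ of side $\sigma_B\in[\delta,1]$ crowded if
$|S^*\cap B|\ge\sigma_B/\delta$. The union $U$ of the crowded squares contains
$S^*$. Summing over the maximal crowded squares, we see that the area of $U$ is
\[
\sum\sigma_B^2\le\sum\sigma_B\le\delta|S^*|<\tfrac12.
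\]
Hence, for $z$ uniformly distributed in $[0,1)^2$, the set $(S+z)\bmod\Z^2$ has
on average at least $|S|/2$ points outside $U$. Fix a $z$ for which there are
at least this many, and add these points to $S^*$.

This step preserves (b). Indeed, a square $B$ that receives new points was not
crowded. It receives at most $8\sigma_B/\delta$ of them, because
$(B-z)\bmod\Z^2$ is covered by four dyadic squares of side $\sigma_B$.

Each step adds at least $|S|/2$ new points, and $\delta|S|\le2$. So (a) holds
after at most $1+(\delta|S|)^{-1}\le3(\delta|S|)^{-1}$ steps. A translate
modulo $\Z^2$ is contained in four ordinary translates, which gives (c).
\end{proof}

\section{A Furstenberg estimate for weighted lines}\label{sec:furst}

\begin{prop}\label{prop:furst}
For $0<\beta\le1$ and $\epsilon>0$ there is $F=F(\beta,\epsilon)$ with the
following property. Let $\kappa>0$, and let $(\cL,\mu,Y)$ be a
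$\delta$-configuration such that
\begin{itemize}
\item[(i)] $\mu(\cL\cap B)\le\kappa\sigma$ for each dyadic square
$B\subset[0,1)\times\R$ of side $\sigma\in[\delta,1]$;
\item[(ii)] each $Y(\ell)$ is $(\delta,\beta)$-sparse and has at least
$\delta^{-\beta}$ elements.
\end{itemize}
If a finite set $E$ contains the locations of all incidences, then
\[
\mu(\cL)\le F\kappa\,\delta^{\frac{1+3\beta}2-\epsilon}|E|.
\]
\end{prop}

\begin{proof}
For $j\in\Z$, the lines with intercept in $[j,j+1)$ have their incidences
located in the strip $j\le y<j+2$. Each point of $E$ lies in two such strips.
So it suffices to treat each $j$ separately, and after a vertical translation
we may assume $\emptyset\ne\cL\subset[0,1)^2$.

Lemma~\ref{lem:greedy}, with exponent $1$, gives a $(\delta,1)$-sparse set
$S\subset\cL$ and a cover $\cB$ of $\cL$. By (i) and \eqref{eq:full},
\[
\mu(\cL)\le\kappa\sum_{B\in\cB}\sigma_B\le\kappa\delta|S|.
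\]
Take $S^*$ and $H$ from Lemma~\ref{lem:fill}, and view their elements as affine
functions. For each $\ell^*\in S^*$ fix a representation $\ell^*=\ell+h$ with
$\ell\in S$ and $h\in H$, and put $Y^*(\ell^*)=Y(\ell)$. Let
\[
E^*=\{(x,\lfloor\ell^*(x)\rfloor_\delta):\ \ell^*\in S^*,\ x\in Y^*(\ell^*)\}.
\]
Since $\lfloor\ell^*(x)\rfloor_\delta-\lfloor\ell(x)\rfloor_\delta-\lfloor
h(x)\rfloor_\delta\in\{0,\delta\}$, we have
\[
|E^*|\le2|H||E|\le\frac{24\kappa|E|}{\mu(\cL)}.
\]
It remains to show that
\begin{equation}\label{eq:Estar}
|E^*|\gtrsim_{\beta,\epsilon}\delta^{-\frac{1+3\beta}2+\epsilon}.
\end{equation}
As $E^*\neq\emptyset$, we may assume that $\delta$ is small in terms of $\beta$
and $\epsilon$.

Let $\cP$ be the family of dyadic $\delta$-squares that meet $S^*$. By (a) and
(b) in Lemma~\ref{lem:fill}, it is a $(\delta,1,O(1))$-set. To each
$(x,y)\in E^*$ assign the dyadic tube $T_{x,y}$ associated with the square
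$[-x,-x+\delta)\times[y,y+\delta)$. For $q\in\cP$ choose
$\ell^*=(a,b)\in S^*\cap q$ and set
\[
\cT(q)=\{T_{x,y}:\ x\in Y^*(\ell^*),\ y=\lfloor\ell^*(x)\rfloor_\delta\}.
\]
These tubes contain the point $(a,b)$, because $b=(-x)a+\ell^*(x)$. By (ii),
$\cT(q)$ is a $(\delta,\beta,O(1))$-set with
$\delta^{-\beta}\le|\cT(q)|\le2\delta^{-\beta}$. At most $|E^*|$ tubes are used
in total, so Theorem~\ref{thm:RW} gives \eqref{eq:Estar}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:KT}}\label{sec:proof}

We call a $\delta$-configuration \emph{admissible} if
\begin{equation}\label{eq:adm}
\mu\{\ell\in\cL:\ a_\ell\in A,\ \ell(x)\in J\}\le(|A||J|)^{1/2}
\end{equation}
for all $x\in[0,1)$ and all intervals $A\subset[0,1)$ and $J\subset\R$ with
$\delta\le|J|\le|A|$. This condition does not involve the shading. Both
theorems follow from the next estimate.

\begin{theorem}\label{thm:weighted}
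For every admissible $\delta$-configuration and all $\upsilon,r>0$,
\[
\cI_r\lesssim_\upsilon\delta^{-\upsilon}\frac{\mu(\cL)}{r^2}.
\]
\end{theorem}

\begin{proof}[Proof that Theorem \ref{thm:weighted} implies Theorem \ref{thm:KT}]
Split $\cT$ into four families according to direction. A square that meets $r$
tubes meets at least $r/4$ from one family. Using a symmetry of $[0,1]^2$, we
may therefore assume that all core lines have slope in $[0,1]$. Choose distinct
lines $\ell_T$, $T\in\cT$, with slopes in $[0,1)$ and within distance $\delta$
of the respective core lines.

Let $x,A,J$ be as in \eqref{eq:adm}. The condition $a_{\ell_T}\in A$ leaves
$O(K_1(|A|/\delta)^s)$ choices for the direction $\theta$ of $T$. For fixed
$\theta$ the slopes agree up to $O(\delta)$, so the condition $\ell_T(x)\in J$
confines $\ell_T$ to a ball of radius $O(|J|)$. This leaves
$O(K_2(|J|/\delta)^{1-s})$ choices for $T$. Hence, for some $K\sim K_1K_2$,
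\[
|\{T\in\cT:\ a_{\ell_T}\in A,\ \ell_T(x)\in J\}|
\le\frac K\delta|A|^s|J|^{1-s}\le\frac K\delta(|A||J|)^{1/2}.
\]
The last inequality holds since $|J|\le|A|$ and $s\le\frac12$. This is our only
use of the restriction on $s$. It follows that the lines $\ell_T$, with weights
$\delta/K$ and shadings $G_\delta$, form an admissible configuration.

Let $(x,y)$ be the lower left corner of a square in $\cP_{\ge r}(\cT)$. At
least $r$ tubes satisfy $|\ell_T(x)-y|\lesssim\delta$. So one of the $O(1)$
grid points $(x,y')$ with $|y'-y|\lesssim\delta$ is $R$-rich, where
$R\sim r/K$. Each grid point arises in this way from $O(1)$ squares. By
\eqref{eq:cheb} and Theorem~\ref{thm:weighted},
\[
|\cP_{\ge r}(\cT)|\lesssim\frac{\cI_R}{R\delta^2}
\lesssim_\upsilon\frac{\delta^{-2-\upsilon}}{R^3}\cdot\frac{\delta|\cT|}K
\sim\delta^{-1-\upsilon}(K_1K_2)^2\frac{|\cT|}{r^3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
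Fix an integer $n>5/\upsilon$ and put $\epsilon=1/n$. Let
$N_\delta=1+\log_2(1/\delta)$ be the number of dyadic scales in $[\delta,1]$.
We prove the following statement by induction on $k=1,\dots,n$.

\smallskip
\emph{There is $C_k=C_k(\epsilon)$ such that, for every $\delta$, every
admissible $\delta$-configuration with $(\delta,k\epsilon)$-sparse shadings,
and every $r>0$,}
\begin{equation}\label{eq:ind}
\cI_r\le C_kN_\delta^{4k}\delta^{-5\epsilon}\frac{\mu(\cL)}{r^2}.
\end{equation}
All shadings are $(\delta,1)$-sparse and $5\epsilon<\upsilon$, so the case
$k=n$ proves the theorem.

\medskip
\noindent\textbf{Step 1. The case $k=1$.}

By \eqref{eq:adm} with $A=[0,1)$ and $|J|=\delta$, the mass located at any one
point is at most $\delta^{3/2}$. So $\cI_r=0$ unless $\delta\le r^{-2}$. Each
shading has at most $2\delta^{-\epsilon}$ elements, so in the remaining case
\[
\cI_r\le2\delta^{1-\epsilon}\mu(\cL)\le2\delta^{-\epsilon}r^{-2}\mu(\cL).
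\]

\medskip
\noindent\textbf{Step 2. Decomposition into segments.}

Assume the statement for some $k<n$, and write $\beta=k\epsilon$. Fix $r>0$ and
an admissible $\delta$-configuration with $(\delta,\beta+\epsilon)$-sparse
shadings. Write $N=N_\delta$, and let $E$ be the set of $r$-rich points. Delete
from the shadings all incidences located outside $E$. This preserves the
hypotheses and changes neither $E$ nor $\cI_r$. From now on, $\cI_r$ is the
total mass of all incidences.

Apply Lemma~\ref{lem:greedy} with exponent $\beta$ to each $Y(\ell)$. We obtain
a $(\delta,\beta)$-sparse set $Y'(\ell)\subset Y(\ell)$ and a cover $\cB(\ell)$
of $Y(\ell)$ by disjoint dyadic intervals. For $\rho\in[\delta,1]$ let
\[
Y_\rho(\ell)=\{u\in G_\rho:\ [u,u+\rho)\in\cB(\ell)\}.
\]
A \emph{$\rho$-segment} is a pair $(\ell,u)$ with $u\in Y_\rho(\ell)$. We say
that it carries the incidences $(\ell,x)$ with $x\in[u,u+\rho)$. Every
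incidence is carried by exactly one segment, of exactly one length. Writing
$D=\rho/\delta$, we have three properties.

\smallskip
\noindent(P1) The $\rho$-segment $(\ell,u)$ carries mass at most
$2D^{\beta+\epsilon-1}\rho\mu(\ell)$.

\smallskip
\noindent(P2) Each $Y_\rho(\ell)$ is $(\rho,\beta)$-sparse.

\smallskip
\noindent(P3) For each $\rho$-segment $(\ell,u)$, the set
$Z(\ell,u)=\{x\in G_{1/D}:\ u+\rho x\in Y'(\ell)\}$ is $(1/D,\beta)$-sparse and
has at least $D^\beta$ elements.

\smallskip
Property (P1) holds since $|Y(\ell)\cap[u,u+\rho)|\le2D^{\beta+\epsilon}$.
Property (P3) follows from the sparseness of $Y'(\ell)$ and \eqref{eq:full}.
For (P2), let $B$ be a dyadic interval of length $\sigma\in[\rho,1]$. Then
\eqref{eq:full} gives
\[
D^\beta|Y_\rho(\ell)\cap B|\le|Y'(\ell)\cap B|\le2(\sigma/\delta)^\beta
=2D^\beta(\sigma/\rho)^\beta.
\]

Now fix $\rho$, and a threshold $\kappa>0$ that will be chosen in Step 5. Let
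$u\in G_\rho$ and $\sigma\in[1/D,1]$. For dyadic intervals $A\subset[0,1)$ of
length $\sigma$ and $J\subset\R$ of length $\sigma\rho$, consider the
\emph{bundle}
\[
\cL(u,A,J)=\{\ell\in\cL:\ u\in Y_\rho(\ell),\ a_\ell\in A,\ \ell(u)\in J\}.
\]
Its segments run along a common rectangle with dimensions about
$\sigma\rho\times\rho$. Call the bundle \emph{heavy} if
\[
\mu(\cL(u,A,J))\ge\kappa\sigma\rho.
\]
A $\rho$-segment $(\ell,u)$ is \emph{heavy} if $\ell$ belongs to a heavy bundle
$\cL(u,A,J)$ for some $\sigma,A,J$. Otherwise it is \emph{light}. Let
$W_{\rm heavy}$ and $W_{\rm light}$ be the sums of $\rho\mu(\ell)$ over the
heavy and the light $\rho$-segments $(\ell,u)$, respectively.

\medskip
\noindent\textbf{Step 3. Heavy segments.}

We use the induction hypothesis to show that
\begin{equation}\label{eq:heavy}
W_{\rm heavy}\le C_kN^{4k+1}\rho^{-5\epsilon}\frac{\mu(\cL)}{\kappa^2}.
\end{equation}
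Fix $\sigma\in[1/D,1]$ and a dyadic interval
$A=[\alpha,\alpha+\sigma)\subset[0,1)$. Replace each line $\ell$ having slope
in $A$ with
\[
\tilde\ell(x)=\frac{\ell(x)-\alpha x}\sigma,
\]
and give $\tilde\ell$ the weight $\mu(\ell)/\sigma$ and the shading
$Y_\rho(\ell)$. This is a $\rho$-configuration, and by (P2) its shadings are
$(\rho,k\epsilon)$-sparse.

It is also admissible. Indeed, let $A'\subset[0,1)$ and $J'$ be intervals with
$\rho\le|J'|\le|A'|$. The conditions $a_{\tilde\ell}\in A'$ and
$\tilde\ell(x)\in J'$ say that $a_\ell\in\alpha+\sigma A'$ and
$\ell(x)\in\alpha x+\sigma J'$. Since $\sigma|J'|\ge\sigma\rho\ge\delta$, we
may apply \eqref{eq:adm}. The new weight of these lines is therefore at most
\[
\sigma^{-1}(\sigma|A'|\cdot\sigma|J'|)^{1/2}=(|A'||J'|)^{1/2}.
\]

Let $u\in G_\rho$, and let $J=[v,v+\sigma\rho)$ be dyadic. Both $v$ and
$\alpha u$ belong to $\sigma\rho\Z$, so $y=(v-\alpha u)/\sigma$ belongs to
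$\rho\Z$. Moreover, $\ell(u)\in J$ if and only if
$\lfloor\tilde\ell(u)\rfloor_\rho=y$. Thus the bundles $\cL(u,A,J)$ correspond
to distinct points $(u,y)$, and the mass located at $(u,y)$ in the new
configuration is $\frac\rho\sigma\mu(\cL(u,A,J))$. In particular, heavy bundles
correspond to $\kappa$-rich points. By \eqref{eq:ind} at scale $\rho$, and
since $N_\rho\le N$,
\[
\sum_{u,J:\ \cL(u,A,J)\text{ heavy}}\frac\rho\sigma\,\mu(\cL(u,A,J))
\le C_kN^{4k}\rho^{-5\epsilon}\,
\frac{\mu\{\ell:\ a_\ell\in A\}}{\sigma\kappa^2}.
\]
Multiply by $\sigma$. Summing over the intervals $A$ of length $\sigma$, and
then over the at most $N$ values of $\sigma$, gives \eqref{eq:heavy}.

\medskip
\noindent\textbf{Step 4. Light segments.}

With $F=F(\beta,\epsilon)$ from Proposition~\ref{prop:furst}, we show that
\begin{equation}\label{eq:light}
W_{\rm light}\le F\kappa D^{\frac32(1-\beta)+\epsilon}\,\frac{\cI_r}r.
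\end{equation}
Fix $u\in G_\rho$. For each light $\rho$-segment $(\ell,u)$ consider the line
\[
\hat\ell(x)=\frac{\ell(u+\rho x)}\rho=a_\ell x+\frac{\ell(u)}\rho,
\]
with weight $\mu(\ell)$ and shading $Z(\ell,u)$. These lines form a
$1/D$-configuration. By (P3), it satisfies hypothesis (ii) of
Proposition~\ref{prop:furst}.

Let $A\times J'$ be a dyadic square of side $\sigma\in[1/D,1]$. If $\hat\ell$
lies in this square, then $\ell$ belongs to the bundle $\cL(u,A,\rho J')$. This
bundle is not heavy, because $(\ell,u)$ is light. So the square has weight at
most $\kappa\rho\sigma$. That is, hypothesis (i) holds with $\kappa\rho$ in
place of $\kappa$.

Finally, let $E_u=E\cap([u,u+\rho)\times\R)$. We have
$\lfloor\hat\ell(x)\rfloor_{1/D}=\rho^{-1}\lfloor\ell(u+\rho x)\rfloor_\delta$.
So all the new incidences are located in the image of $E_u$ under the map
$(x,y)\mapsto((x-u)/\rho,\,y/\rho)$. Proposition~\ref{prop:furst} gives
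\[
\sum_{\ell:\ (\ell,u)\text{ light}}\mu(\ell)
\le F\kappa\rho\,D^{-\frac{1+3\beta}2+\epsilon}|E_u|.
\]
Multiply by $\rho$ and sum over $u$. Since $\rho^2|E|\le D^2\cI_r/r$ by
\eqref{eq:cheb}, we obtain \eqref{eq:light}.

\medskip
\noindent\textbf{Step 5. Closing the induction.}

Choose
\[
\kappa=\frac r{4FN}\,D^{-\frac{1-\beta}2-2\epsilon}.
\]
By (P1) and \eqref{eq:light}, the light $\rho$-segments carry mass at most
\[
2D^{\beta+\epsilon-1}W_{\rm light}
\le2F\kappa D^{\frac{1-\beta}2+2\epsilon}\frac{\cI_r}r=\frac{\cI_r}{2N}.
\]
By (P1) and \eqref{eq:heavy}, the heavy ones carry mass at most
\[
2D^{\beta+\epsilon-1}W_{\rm heavy}
\le32F^2C_kN^{4k+3}D^{5\epsilon}\rho^{-5\epsilon}\frac{\mu(\cL)}{r^2}
=32F^2C_kN^{4k+3}\delta^{-5\epsilon}\frac{\mu(\cL)}{r^2}.
\]
Every incidence is carried by a segment, and there are $N$ values of $\rho$.
Therefore
\[
\cI_r\le\frac12\cI_r+32F^2C_kN^{4k+4}\delta^{-5\epsilon}\frac{\mu(\cL)}{r^2}.
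\]
As $\cI_r$ is finite, this proves \eqref{eq:ind} for $k+1$, with
$C_{k+1}=64F^2C_k$.
\end{proof}

\end{document}
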